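# Archimedean zeta integrals for the triple product $L$-functions on $GL(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit test vectors for the archimedean zeta integrals of Garrett and Piatetski-Shapiro–Rallis, for all irreducible generic representations of $GL(2,E)$ with $E=\mathbb R^3$, $\mathbb C\times\mathbb R$ or $\mathbb C^3$. As a consequence, the triple product $L$-factor is a single zeta integral of $K$-finite data. We also prove that it is the greatest common divisor of the zeta integrals, without any temperedness assumption.

## Introduction

Garrett [Ga] represented the triple product $L$-function of three modular forms by integrating them against a Siegel Eisenstein series on $GSp(6)$. Piatetski-Shapiro and Rallis [PSR] extended this to $GL(2)$ over any étale cubic algebra, where the $L$-function is the Asai cube $L$-function $L(s,\mathrm{As}\,\Pi)$. The local theory was developed by Ikeda [I1, I2], Ramakrishnan [Ra] and Chen [Ch]. At an archimedean place it identifies the gamma factor, and for nearly tempered representations it identifies the poles of the zeta integrals.

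These results determine an archimedean integral only up to an entire function. Finding data whose integral equals the $L$-factor is a finer question, called the strong test vector problem in [HJ]. For Garrett's integral it is difficult to attack directly, since the section belongs to a $K$-type of $U(3)$ or $Sp(3)$ which grows with $\Pi$.

The article has two parts. In Part 1 we prepare operators on sections and on Whittaker functions. In Part 2 we combine them into three kinds of operators which shift the parameters of the zeta integral, and use these to write down a test vector in every case. The main result is as follows. Good sections and polynomial sections are defined in §1.4.

**Theorem.** *Let $F$ be $\mathbb R$ or $\mathbb C$, $E$ an étale cubic $F$-algebra, and $G=\{g\in GL(2,E)\mid \det g\in F^\times\}$. Let $W$ be a $K$-finite Whittaker function of an irreducible generic representation $\Pi$ of $GL(2,E)$.*

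1. *If $W$ does not vanish identically on $G$, there is a good polynomial section $\varphi$ such that*
$$Z(s,\varphi,W)=L(s,\mathrm{As}\,\Pi).$$
2. *For every good section $\varphi$, the ratio $Z(s,\varphi,W)/L(s,\mathrm{As}\,\Pi)$ is entire. It is a polynomial in $s$ if $\varphi$ is a polynomial section.*

In particular, $W$ in (1) may be taken to be a pure tensor in the minimal $K$-type.

The earlier evaluations known to us concern $E=F^3$. Holomorphic discrete series were treated in [Ga, GK, GH, I3, HY], class one principal series by Ikeda [I4], and some further real cases by Watson [Wa]. Our theorem adds the remaining real representations, all ramified complex representations, and the twisted case $E=\mathbb C\times\mathbb R$. It also removes the bound on the exponents from the equality of $L$-factors in [Ch, Corollary 1.3] at archimedean places. Ikeda's class one formula and that corollary are inputs to our proof. For recent results on other zeta integrals, see [JY, Is].

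Shifting parameters by finite dimensional representations is a known technique for $GL(n)\times GL(m)$ [Ja, JLS]. The use of the enveloping algebra to build explicit test vectors appears in [HIM]. The factors in our shift relations have the same shape as those for abelian Coulomb branches [BFN].

# Part 1. Sections and Whittaker functions

## 1. Basic objects

### 1.1. Notation

Put $r=[F:\mathbb R]$ and $\psi(y)=\exp(2\pi\sqrt{-1}\,\mathrm{tr}_{E/\mathbb R}\,y)$ for $y\in E$. Let $|\cdot|_F$ and $|\cdot|_E$ be the modules, and let $\tau:F^\times\to\mathbb C^\times$ be the inclusion. We drop the subscript $F$ when there is no ambiguity.

Let $\sigma_1,\sigma_2,\sigma_3:E\to\mathbb C$ be the $F$-algebra homomorphisms, with $\sigma_2=\overline{\sigma_1}$ if $E=\mathbb C\times\mathbb R$, and write $y_i=\sigma_i(y)$. Derivatives in complex variables are Wirtinger derivatives. The *exponents* $\chi_i$ of a character $\chi$ of $E^\times$ are defined by $y_i\,\partial\chi/\partial y_i=\chi_i\chi$. The exponent of a character of $F^\times$ is defined in the same way.

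The functions $\Gamma_{\mathbb R}(z)=\pi^{-z/2}\Gamma(z/2)$ and $\Gamma_{\mathbb C}(z)=2(2\pi)^{-z}\Gamma(z)$ satisfy
$$\Gamma_{\mathbb R}(z)\Gamma_{\mathbb R}(z+1)=\Gamma_{\mathbb C}(z),\qquad \frac{\Gamma_{\mathbb R}(z+2)}{\Gamma_{\mathbb R}(z)}=\frac{\Gamma_{\mathbb C}(z+1)}{\Gamma_{\mathbb C}(z)}=\frac z{2\pi}.\tag{1.1}$$
For $\chi=\mathrm{sgn}^\delta|\cdot|^z$ on $\mathbb R^\times$ with $\delta\in\{0,1\}$, put $L(\chi)=\Gamma_{\mathbb R}(z+\delta)$. For $\chi(y)=y^z\bar y^{z'}$ on $\mathbb C^\times$ with $z-z'\in\mathbb Z$, put $L(\chi)=\Gamma_{\mathbb C}(z'+\max\{0,z-z'\})$. In both cases $L(\chi\tau)/L(\chi)$ is a polynomial in $z$ along each family of unramified twists.

### 1.2. Groups and the Lagrangian cone

Let $V=E^2$ with the symplectic form $\langle(t,u),(t',u')\rangle=\mathrm{tr}_{E/F}(tu'-ut')$. Groups act on the right, and $G\subset GSp(V)$. Put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $U_0=\{n(x)\mid \mathrm{tr}_{E/F}\,x=0\}$.

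We have $V\otimes_F\mathbb C=V_1\oplus V_2\oplus V_3$, where $g\in G$ acts on $V_i=\mathbb C^2$ by $g_i=\sigma_i(g)$. Let $e_i,f_i$ be the standard basis of $V_i$, and put $e_i^*=f_i$, $f_i^*=-e_i$. Then $x=\sum_b\langle x,b^*\rangle b$ for $x\in V_i$, where $b$ runs over $\{e_i,f_i\}$. Let $\|\cdot\|$ be the Hermitian norm for which the $e_i,f_i$ are orthonormal, and let $K\subset GSp(V)$ be its stabilizer. We identify $\mathfrak{sp}(V)\otimes_F\mathbb C$ with $\mathrm{Sym}^2(V\otimes_F\mathbb C)$ by
$$x\cdot(ab)=\langle x,a\rangle b+\langle x,b\rangle a.$$

The Lagrangian $L_0=\{(t,u)\mid t\in F,\ \mathrm{tr}_{E/F}\,u=0\}$ has Plücker vector
$$p_0=(e_1+e_2+e_3)\wedge(f_1-f_2)\wedge(f_2-f_3).$$
Put $X=p_0\,GSp(V)$. This cone spans the irreducible $14$-dimensional representation of $Sp(V)$. With $h_i=e_i\wedge f_i$ and indices modulo $3$, each $p\in X$ is written uniquely as
$$p=T(p)+\sum_{i=1}^3(h_{i-1}-h_{i+1})\wedge v_i(p),\qquad T(p)\in V_1\otimes V_2\otimes V_3,\quad v_i(p)\in V_i.$$
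Expanding $p_0$, we find for $g\in G$
$$v_i(p_0g)=(\det g)f_ig_i,\qquad T(p_0g)=(e_1\otimes f_2\otimes f_3+f_1\otimes e_2\otimes f_3+f_1\otimes f_2\otimes e_3)\,g.\tag{1.2}$$

### 1.3. Whittaker functions

Let $\Phi^\circ(t,u)=\exp(-\pi\,\mathrm{tr}_{E/\mathbb R}(t\bar t+u\bar u))$. Let $\mathcal S$ be the space of products of $\Phi^\circ$ with polynomials on the real vector space $V$.

A *parameter* is a pair $\mu=(\mu^+,\mu^-)$ of characters of $E^\times$. We write $\nu_i=\mu_i^+-\mu_i^-$. For $\Phi\in\mathcal S$, put
$$W_{\mu,\Phi}(g)=\mu^+(\det g)|\det g|_E^{1/2}\int_{E^\times}\left(\int_E\Phi((t,u)g)\,\psi(-u/t)\,du\right)\frac{\mu^+}{\mu^-}(t)\,d^\times t.\tag{1.3}$$
This converges for all $\mu$, and it factors over the simple factors of $E$.

We use the following facts from [JL, §§5–6] for each simple factor.

- If the principal series induced from $(\mu^+,\mu^-)$ is irreducible, the functions (1.3) form its $K$-finite Whittaker model. For a real factor we then define its weight $k\in\{0,1\}$ by $(\mu^+/\mu^-)(-1)=(-1)^k$.
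- If the factor is real and $\mu^+/\mu^-=\mathrm{sgn}^k|\cdot|^{1-k}$ with $k\ge2$, the functions (1.3) whose $SO(2)$-weights have absolute value at least $k$ span the Whittaker model of an essentially discrete series representation of weight $k$. We call such a factor, and its index $i$, *discrete*. Multiplying both $\mu^+$ and $\mu^-$ by $\mathrm{sgn}$ does not change this representation.

Every irreducible generic $\Pi$ arises in this way from some $\mu$, which we call a parameter of $\Pi$. In each simple factor, consider the functions $\Phi$ for which (1.3) lies in the Whittaker model of the component of $\Pi$. We denote the tensor product of these spaces by $\mathcal S_\Pi$.

### 1.4. Good sections

Throughout, $w$ denotes the exponent of a character $\omega$ of $F^\times$. A *section* is a $K$-finite family $\varphi=(\varphi_\omega)$ of smooth functions on $X$, meromorphic in $\omega$, such that
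$$\varphi_\omega(cp)=\omega(c)^{-1}|c|^{-1}\varphi_\omega(p)\qquad(c\in F^\times).$$
Fix a unit vector $p_1\in X$ and let $\mathrm{sim}$ be the similitude character. The function $h\mapsto\omega(\mathrm{sim}\,h)|\mathrm{sim}\,h|^{3s+3/2}\varphi_{\omega|\cdot|^{2s}}(p_1h)$ is then a section of the degenerate principal series $I(\omega,s)$ of [Ch].

Choose a symplectic basis $u_j,u_j'$ of $V$. For $Y\in\mathrm{Sym}_3(F)$ put $p(Y)=\bigwedge_j(u_j+\sum_kY_{jk}u_k')$, multiplied by $\sqrt{-1}$ if $E=\mathbb C\times\mathbb R$, so that $p(Y)\in X$. On this open cell the standard intertwining operator is, up to a nowhere vanishing entire factor, the continuation of
$$(M\varphi)_\omega(Y)=\int_{\mathrm{Sym}_3(F)}(\omega|\cdot|^{-3})(\det(Y-Y'))\,\varphi_\omega(p(Y'))\,dY'.\tag{1.4}$$
Put
$$d(\omega)=L(\omega|\cdot|)L(\omega^2),\qquad d'(\omega)=L(\omega|\cdot|^{-2})L(\omega^2|\cdot|^{-3}).$$
As in [Ch, §4.2], we call $\varphi$ *good* if $\varphi/d$ and $M\varphi/d'$ are holomorphic. Every holomorphic section is good [I2, Lemma 1.3].

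We call $\varphi$ *polynomial* if the restriction of $\varphi/d$ to $\{\|p\|=1\}$ is a polynomial in $w$ on each connected component of the space of characters. Let $\mathcal G$ be the space of good polynomial sections. It is stable under $K$ and under the Lie algebra of $Sp(V)$.

### 1.5. Integrals of Bessel functions

A gamma function containing signs $\pm$ denotes the product over all choices of those signs.

**Lemma 1.1.** *Let $H_s(y)=y^{-s}K_s(y)$. For $\mathrm{Re}\,s$ large,*
$$\int_{\mathbb R_+^3}H_s(y_1+y_2+y_3)\prod_{i=1}^3y_i^sK_{\alpha_i}(y_i)\,\frac{dy_i}{y_i}=\frac{2^{2s-5}}{\Gamma(2s)}\,\Gamma\!\left(\frac{s\pm\alpha_1\pm\alpha_2\pm\alpha_3}2\right),\tag{1.5}$$
$$\int_{\mathbb R_+^2}H_s(a+b)\,a^sK_\alpha(a)\,b^{2s}K_\beta(b)\,\frac{da}a\frac{db}b=\frac{2^{2s-4}}{\Gamma(2s)}\,\Gamma(s\pm\alpha)\,\Gamma\!\left(\frac{s\pm\alpha\pm\beta}2\right).\tag{1.6}$$

*Proof.* Formula (1.5) is the class one integral evaluated in [I4]. We fix its normalization as follows. By [GR, 8.432.3, 6.628.7],
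$$H_s(y)=\frac{\sqrt\pi\,2^{-s}}{\Gamma(s+\frac12)}\int_1^\infty e^{-yu}(u^2-1)^{s-\frac12}du,$$
$$\int_0^\infty e^{-uy}y^sK_\alpha(y)\frac{dy}y=\sqrt{\tfrac\pi2}\,\Gamma(s\pm\alpha)(u^2-1)^{\frac{1-2s}4}P^{\frac12-s}_{\alpha-\frac12}(u).\tag{1.7}$$
These reduce (1.5) to the identity [BEGMP, (1)–(2)], taken with $d=2s+1$:
$$\int_1^\infty(u^2-1)^{\frac{1-2s}4}\prod_{i=1}^3P^{\frac12-s}_{\alpha_i-\frac12}(u)\,du=\frac{2^{s+\frac12}\,\Gamma\left(\frac{s\pm\alpha_1\pm\alpha_2\pm\alpha_3}2\right)}{(4\pi)^{3/2}\,\Gamma(s)\prod_i\Gamma(s\pm\alpha_i)}.$$

We turn to (1.6). Since $yH_s''+(2s+1)H_s'-yH_s=0$, the kernel $k(a,b)=(ab)^sH_s(a+b)$ satisfies
$$((a\partial_a)^2-a^2)k=((b\partial_b)^2-b^2)k.$$
Integration by parts shows that $\int_0^\infty k(a,b)K_\alpha(a)\,da/a$ solves the modified Bessel equation of order $\alpha$ in $b$. It decays at infinity, so it is a multiple of $K_\alpha(b)$. Letting $b\to\infty$ identifies the multiple with the value of (1.7) at $u=1$, namely $\sqrt\pi\,2^{-s}\Gamma(s\pm\alpha)/\Gamma(s+\frac12)$.

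The remaining integral is given by Barnes' first lemma in the form [GR, 6.576.4]:
$$\int_0^\infty b^sK_\alpha(b)K_\beta(b)\frac{db}b=\frac{2^{s-3}}{\Gamma(s)}\Gamma\!\left(\frac{s\pm\alpha\pm\beta}2\right).$$
The duplication formula now gives (1.6). ∎

## 2. Operators on sections and Whittaker functions

### 2.1. Multiplication of sections

For a linear form $\ell$ on the span of $X$, define a section $\ell\varphi$ by $(\ell\varphi)_\omega=\ell\cdot\varphi_{\omega\tau}$. The next lemma is a $K$-finite analogue of [Hs, Proposition 7.2].

**Lemma 2.1.** *We have $\ell\,\mathcal G\subset\mathcal G$.*

*Proof.* The forms $\ell$ with this property make up a module over the Lie algebra. By irreducibility it suffices to treat the form with $\ell(p(Y))=1$. Let $\varphi\in\mathcal G$. Since $d(\omega\tau)/d(\omega)$ is a polynomial, $\ell\varphi$ is a polynomial section.

Put $\partial_Y=(\frac{1+\delta_{jk}}2\,\partial/\partial Y_{jk})$. The Cayley identity for symmetric matrices [Gå] reads
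$$\det(\partial_Y)(\det Y)^a=a(a+\tfrac12)(a+1)(\det Y)^{a-1}.$$
Applying it to (1.4) for $\mathrm{Re}\,w$ large, we get
$$\det(\partial_Y)(M\varphi)_{\omega\tau}=(w-2)(w-\tfrac32)(w-1)\,(M(\ell\varphi))_\omega .$$
Since $d'(\omega\tau)/d'(\omega)$ is a polynomial, $M(\ell\varphi)/d'$ is holomorphic for $w\notin\{1,\frac32,2\}$.

At these three values $d(\omega\tau)$ is finite. Near them $\ell\varphi$ is therefore a combination of holomorphic sections with locally holomorphic coefficients. Holomorphic sections are good, so $M(\ell\varphi)/d'$ has no pole there either. ∎

Define $\varphi^\circ_\omega(p)=d(\omega)\|p\|^{-r(w+1)}$ for unramified $\omega$, and $\varphi^\circ_\omega=0$ otherwise.

Suppose $F=\mathbb R$. For $\kappa=\pm1$ put $b_i^\kappa=e_i+\kappa\sqrt{-1}f_i$. The identity component $U(3)$ of $K$ commutes with the complex structure $(t,u)\mapsto(-\bar u,\bar t)$. The top exterior powers of its two eigenspaces are spanned by
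$$b_1^\kappa\wedge b_2^\kappa\wedge b_3^\kappa\quad(E=\mathbb R^3),\qquad (e_1+\kappa\sqrt{-1}f_2)\wedge(e_2+\kappa\sqrt{-1}f_1)\wedge b_3^\kappa\quad(E=\mathbb C\times\mathbb R).$$
Let $\ell_\kappa(p)$ be the Hermitian product of $p$ with this vector.

**Lemma 2.2.** *We have $\varphi^\circ\in\mathcal G$. If $F=\mathbb R$, then also $w^{-1}\ell_\kappa\varphi^\circ\in\mathcal G$.*

*Proof.* We ignore nowhere vanishing entire factors. By the Gindikin–Karpelevich formula, $M$ acts on the spherical vector by $d'/d$. This gives the first claim.

For $\omega=\mathrm{sgn}|\cdot|^w$ we have $d(\omega\tau)=(w/\pi)d(\omega)$. Thus $w^{-1}\ell_\kappa\varphi^\circ$ is $d(\omega)$ times the standard vector of scalar $U(3)$-type $\det^{\pm1}$. By [Sh, (1.31)], $M$ acts on this vector by
$$\frac{\Gamma_3(w-1)}{\Gamma_3(\frac w2+1)\Gamma_3(\frac w2)},\qquad \Gamma_3(z)=\Gamma(z)\Gamma(z-\tfrac12)\Gamma(z-1).$$
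The duplication formula turns this into $\Gamma(\frac{w-1}2)\Gamma(w-\frac32)/(\Gamma(\frac w2+1)\Gamma(w))$, which is $d'/d$. ∎

### 2.2. Operators on Whittaker functions

Let $x_i\in V_i$ be the components of the variable $x\in V$, and let $\mathcal E_i$ be the Euler operator in $x_i$. For $a\in V_i$, let $\partial_a$ be the directional derivative, and define operators on $\mathcal S$ by
$$D_i^+(a)=\langle x_i,a\rangle,\qquad D_i^-(a)=(2\pi\sqrt{-1})^{-1}\partial_a .$$
Operators with different indices commute. Put $\theta_iW(g)=\frac{\partial}{\partial y_i}W(\mathrm{diag}(y,1)g)|_{y=1}$.

**Lemma 2.3.** *Let $\varepsilon=\pm$, and let $\mu'$ be obtained from $\mu$ by multiplying $\mu^\varepsilon$ by $\sigma_i$. Then*
$$W_{\mu,\,D_i^\varepsilon(f_ig_i)\Phi}(g)=W_{\mu',\Phi}(g),\tag{2.1}$$
$$W_{\mu,\,D_i^\varepsilon(e_ig_i)\Phi}(g)=(2\pi\sqrt{-1})^{-1}\left(\theta_i-\mu_i^{-\varepsilon}-\tfrac12\right)W_{\mu',\Phi}(g),\tag{2.2}$$
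$$W_{\mu,\,\mathcal E_i\Phi}=-(\nu_i+1)W_{\mu,\Phi}.\tag{2.3}$$

*Proof.* Use the coordinates $x=(t,u)g$ of (1.3). Then $D_i^+(f_ig_i)=t_i\det g_i$ and $D_i^-(f_ig_i)=(2\pi\sqrt{-1})^{-1}\partial/\partial u_i$. After integration by parts, the latter multiplies the integrand by $t_i^{-1}$. This proves (2.1).

Next, $D_i^+(e_ig_i)=-u_i\det g_i$ and $D_i^-(e_ig_i)=(2\pi\sqrt{-1})^{-1}\partial/\partial t_i$. Replace $g$ by $\mathrm{diag}(y,1)g$ in $W_{\mu',\Phi}$ and differentiate in $y_i$. For $\varepsilon=-$, this shows that $\theta_i-\mu_i^+-\frac12$ applies $t_i\partial/\partial t_i$ to $\Phi((t,u)g)$. For $\varepsilon=+$, first substitute $t\to t/y$. We then see that $\theta_i-\mu_i^--\frac12$ multiplies the integrand by $-2\pi\sqrt{-1}\,u_i/t_i$. This proves (2.2).

Finally, replacing $\Phi(x)$ by $\Phi(yx)$ multiplies (1.3) by $(\mu^-/\mu^+)(y)|y|_E^{-1}$, which gives (2.3). ∎

**Lemma 2.4.** *Let $\mu$ be a parameter of $\Pi$. Suppose that $\Phi/\Phi^\circ$ is homogeneous of degree $k_i$ in $x_i$ for each discrete index $i$, where $k_i$ is the weight. Then $\Phi\in\mathcal S_\Pi$.*

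*Proof.* We work in one discrete factor. If $P$ is homogeneous of degree $k_i-2$, then (2.3) gives
$$2\pi W_{\mu,\|x_i\|^2P\Phi^\circ}=(\nu_i+k_i-1)W_{\mu,P\Phi^\circ}=0.$$
Only the harmonic part of degree $k_i$ therefore contributes, and it has weights $\pm k_i$. ∎

# Part 2. Archimedean zeta integrals for the triple product

## 3. Preliminaries

### 3.1. The local $L$-factors

We call $\eta\in\{\pm1\}^3$ a *vertex*. For a parameter $\mu$, put
$$z_\eta=\mu_1^{\eta_1}+\mu_2^{\eta_2}+\mu_3^{\eta_3},\qquad\omega=(\mu^+\mu^-)|_{F^\times},$$
so that $w=z_\eta+z_{-\eta}$.

If $E=F^3$, let $\chi_\eta$ be the product over $i$ of the $i$-th component of $\mu^{\eta_i}$, and put $L(\mu)=\prod_\eta L(\chi_\eta)$. For $E=\mathbb R^3$ we call every vertex *real*.

If $E=\mathbb C\times\mathbb R$, write $\mu^\pm=(\mu^\pm_{\mathbb C},\mu^\pm_{\mathbb R})$ and call $\eta$ real if $\eta_1=\eta_2$. For real $\eta$ put $\chi_\eta=\mu_{\mathbb C}^{\eta_1}|_{\mathbb R^\times}\cdot\mu_{\mathbb R}^{\eta_3}$, and set
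$$L(\mu)=\prod_{\eta\text{ real}}L(\chi_\eta)\prod_{b=\pm}L\big(y^{z_{(-,+,b)}}\,\bar y^{z_{(+,-,b)}}\big).$$

In all cases $\chi_\eta$ has exponent $z_\eta$. For real $\eta$ we write $\chi_\eta(-1)=(-1)^{\delta(\eta)}$ with $\delta(\eta)\in\{0,1\}$.

Let $\mu$ be a parameter of $\Pi$, and put $\mu_s=\mu|\cdot|_E^{s/3}$. If $\Pi$ has no discrete factor, then $L(s,\mathrm{As}\,\Pi)=L(\mu_s)$; see [Ch, §3].

Otherwise, let $\eta^*$ be obtained from $\eta$ by changing the signs at the discrete indices, and also interchanging $\eta_1,\eta_2$ if $E=\mathbb C\times\mathbb R$. The Weil group representation $\mathrm{As}\,\Pi$ is then the sum, over the four pairs $\{\eta,\eta^*\}$, of the representations induced from $y^{z_\eta}\bar y^{z_{\eta^*}}$. Hence
$$L(s,\mathrm{As}\,\Pi)=\prod_{\eta\in A}\Gamma_{\mathbb C}(s+z_\eta),\tag{3.1}$$
where $A$ is any set of representatives of these pairs with $z_\eta-z_{\eta^*}\ge0$ for $\eta\in A$.

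### 3.2. The local zeta integrals

The zeta integral of [PSR] is
$$Z(s,\varphi,W)=\int_{F^\times U_0\backslash G}\omega(\det g)\,|\det g|^{3s+\frac32}\,\varphi_{\omega|\cdot|^{2s}}(p_0g)\,W(g)\,dg .$$
We put $Z(\mu;\varphi\otimes\Phi)=Z(0,\varphi,W_{\mu,\Phi})$ and extend this linearly to $\mathcal G\otimes\mathcal S$. Then $Z(s,\varphi,W_{\mu,\Phi})=Z(\mu_s;\varphi\otimes\Phi)$. Neither $Z(\mu;\cdot)$ nor $L(\mu)$ changes when $\mu$ is twisted by a character trivial on $F^\times$.

Write $g=n(x)m(y)k$ with $m(y)=\mathrm{diag}(y^{1/2},y^{-1/2})$, $y_i>0$ and $k\in K\cap G$. The measure is proportional to $d(\mathrm{tr}_{E/F}x)\,|y|_E^{-1}d^\times y\,dk$. Put $S=y_1+y_2+y_3$. By (1.2),
$$\|p_0g\|^2=\frac{|\mathrm{tr}_{E/F}\,x|^2+S^2}{y_1y_2y_3},\tag{3.2}$$
with the ordinary absolute value in the numerator.

Write $|\omega|=|\cdot|_F^{2\sigma}$, and let $\nu_i'$ be the exponents of $|\mu^+/\mu^-|$. By (1.3) and (3.2), for any $\epsilon>0$ the integral is majorized by a multiple of
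$$\int S^{-2r\sigma}e^{-S}\prod_iy_i^{r(\sigma-|\nu_i'|/2)-\epsilon}\,d^\times y.$$
So $Z(\mu;\xi)$ converges absolutely and is holomorphic on $\mathcal D=\{\mu\mid 2\sigma>\sum_i|\nu_i'|\}$. Identities between zeta integrals are understood after replacing $\mu$ by $\mu_s$ with $\mathrm{Re}\,s$ large. The form $Z(\mu;\cdot)$ is invariant under the Lie algebra of $SL(2,E)$.

### 3.3. The class one case

We say that $\mu$ is of *class one* if $\mu^+/\mu^-$ and $\mu^+|_{F^\times}$ are unramified. Put $\xi^\circ=\varphi^\circ\otimes\Phi^\circ$.

**Proposition 3.1.** *With a normalization of $dg$ independent of $\mu$, we have $Z(\mu;\xi^\circ)=L(\mu)$ if $\mu$ is of class one, and $Z(\mu;\xi^\circ)=0$ otherwise.*

*Proof.* We have $W_{\mu,\Phi^\circ}=0$ unless $\mu^+/\mu^-$ is unramified, and $\varphi_\omega^\circ=0$ unless $\omega$ is unramified. When both are unramified, the integrand transforms under $k\in K\cap G$ by $\mu^+(\det k)$. This proves the vanishing.

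In the class one case we may twist $\mu$ so that it is unramified. Put $s=w/2$, and write $\doteq$ for equality up to a positive constant independent of $\mu$. Then
$$W_{\mu,\Phi^\circ}(m(y))\doteq|y|_E^{1/2}\prod_jK_{r_j\nu_j/2}(2\pi r_jy_j),$$
where $j$ runs over the simple factors of $E$ and $r_j$ is their degree over $\mathbb R$. Basset's integral gives
$$\Gamma_F(2s+1)\int_F(x\bar x+S^2)^{-r(s+\frac12)}e^{2\pi\sqrt{-1}\,\mathrm{tr}_{F/\mathbb R}x}dx\doteq S^{-rs}K_{rs}(2\pi rS).$$
Therefore
$$Z(\mu;\xi^\circ)\doteq\Gamma_F(4s)\int(y_1y_2y_3)^{rs}S^{-rs}K_{rs}(2\pi rS)\prod_jK_{r_j\nu_j/2}(2\pi r_jy_j)\,d^\times y.$$

For $E=F^3$, rescale by $2\pi r$ and use (1.5). We get $(\pi r)^{-4rs}\prod_\eta\Gamma(rz_\eta/2)\doteq L(\mu)$.

For $E=\mathbb C\times\mathbb R$, put $a=2\pi y_3$ and $b=4\pi y_1$ in (1.6). We get
$$\pi^{-2s}(2\pi)^{-2s}\,\Gamma\!\left(\frac{s\pm\nu_1\pm\nu_3/2}2\right)\Gamma\!\left(s\pm\frac{\nu_3}2\right)\doteq L(\mu).\qquad∎$$

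We fix this normalization from now on.

## 4. Shift relations

### 4.1. Elementary shifts

A *shift* is an integer-valued function on the vertices of the form
$$\lambda(\eta)=\tfrac12(c+m_1\eta_1+m_2\eta_2+m_3\eta_3).$$
Write $\lambda(\eta)=\sum_in_i^{\eta_i}$ with $n_i^\pm\in\mathbb Z$. Let $\mu+\lambda$ be the parameter obtained by multiplying $\mu^\pm$ by $\prod_i\sigma_i^{n_i^\pm}$. It is well defined up to a twist trivial on $F^\times$. Passing to $\mu+\lambda$ replaces $z_\eta$, $\nu_i$, $\omega$ by $z_\eta+\lambda(\eta)$, $\nu_i+m_i$, $\omega\tau^c$, and it multiplies $\chi_\eta$ by $\tau^{\lambda(\eta)}$. Put
$$P_\lambda(\mu)=\prod_{\lambda(\eta)<0}\frac{\Gamma_{\mathbb C}(z_\eta)}{\Gamma_{\mathbb C}(z_\eta+\lambda(\eta))}.$$

For a linear map $v$ from the span of $X$ to $V_i$, and for signs $\varepsilon_i$, define operators on $\mathcal G\otimes\mathcal S$ by
$$D_i^{\varepsilon_i}(v)=\sum_b\langle v,b^*\rangle\otimes D_i^{\varepsilon_i}(b),\qquad D^\varepsilon(T)=\sum_{b_1,b_2,b_3}\langle T,b_1^*\otimes b_2^*\otimes b_3^*\rangle\otimes\prod_iD_i^{\varepsilon_i}(b_i),$$
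$$R_{ij}^{\varepsilon_i\varepsilon_j}=\sum_{b_i,b_j}b_i^*b_j^*\otimes D_i^{\varepsilon_i}(b_i)D_j^{\varepsilon_j}(b_j)\qquad(i\ne j).$$
In the last formula $b_i^*b_j^*$ acts on sections as an element of the Lie algebra. The *elementary shifts* $\rho$ and their operators $r_\rho$ are as follows.

| type | $\rho(\eta)$ | $r_\rho$ |
|---|---|---|
| I | $\frac12(1+\varepsilon_i\eta_i)$ | $D_i^{\varepsilon_i}(v_i)$ |
| II | $\rho_\varepsilon=\frac12(1+\varepsilon_1\eta_1+\varepsilon_2\eta_2+\varepsilon_3\eta_3)$ | $-\sqrt{-1}\,D^\varepsilon(T)$ |
| III | $\frac12(\varepsilon_i\eta_i+\varepsilon_j\eta_j)$ | $(2\pi\sqrt{-1})^{-1}R_{ij}^{\varepsilon_i\varepsilon_j}$ |

**Proposition 4.1.** *For an elementary shift $\rho$ and $\xi\in\mathcal G\otimes\mathcal S$,*
$$Z(\mu;r_\rho\xi)=P_\rho(\mu)\,Z(\mu+\rho;\xi).$$

*Proof.* Let $\xi=\varphi\otimes\Phi$.

**Type I.** This follows from (1.2) and (2.1), since $\omega(\det g)\det g=(\omega\tau)(\det g)$.

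**Type II.** Let $\mu'$ be obtained by multiplying $\mu^{\varepsilon_i}$ by $\sigma_i$ for all $i$. Put $\theta=\theta_1+\theta_2+\theta_3$ and $B(g)=\omega(\det g)|\det g|^{3/2}\varphi_{\omega\tau}(p_0g)$. By (1.2), (2.1) and (2.2),
$$Z(\mu;D^\varepsilon(T)\xi)=\frac1{2\pi\sqrt{-1}}\int B\cdot\left(\theta-z_{-\varepsilon}-\tfrac32\right)W_{\mu',\Phi}\,dg.$$
For $a\in F^\times$ we have $p_0\,\mathrm{diag}(a,1)=ap_0$. Left translation by $\mathrm{diag}(a,1)$ therefore multiplies $B$ by $a^{-1}|a|^{1/2}$. It multiplies integrals over $F^\times U_0\backslash G$ by $|a|^2$. Hence
$$\int B(g)W_{\mu',\Phi}(\mathrm{diag}(a,1)g)\,dg=a|a|^{3/2}\int BW_{\mu',\Phi}\,dg,$$
and $\theta$ may be replaced by $\frac52$.

Since $\mu'$ is the twist of $\mu+\rho$ by $\sigma_1$, the last integral is $Z(\mu+\rho;\xi)$. Thus $r_\rho$ produces the factor $(z_{-\varepsilon}-1)/(2\pi)=P_\rho(\mu)$.

**Type III.** By cyclic symmetry we take $(i,j)=(1,2)$. Let $a_k\in V_k$ for $k=1,2,3$. Let $T_k(p)\in V_k$ be the contraction of $T(p)$ with the forms $\langle\cdot,a_l\rangle$ for $l\neq k$. Put $Q(p)=\langle T(p),a_1\otimes a_2\otimes a_3\rangle$ and
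$$N(p)=a_1T_1(p)+a_2T_2(p)-a_3T_3(p)-2\langle v_3(p),a_3\rangle\,a_1a_2\ \in\ \mathrm{Sym}^2(V\otimes_F\mathbb C).$$
We claim that
$$p\cdot N(p)=Q(p)\,p\qquad(p\in p_0G).\tag{4.1}$$

By homogeneity and equivariance under $\prod_k SL(V_k)$, we may take $p=p_0$. By trilinearity we may take $a_k=e_k+q_kf_k$. Then $Q=q_1+q_2+q_3$, $T_k=a_k-Qf_k$ and $\langle v_3,a_3\rangle=-1$. The vectors $l_k=a_1+a_2+a_3-Qf_k$ lie in $L_0\otimes_F\mathbb C$, and
$$N(p_0)=a_1l_1+a_2l_2-a_3l_3.$$
Each $a_kl_k$ preserves this Lagrangian, with trace $\langle l_k,a_k\rangle=Q$ on it. This proves (4.1).

By (4.1), the derivative of $\varphi_{\omega\tau}$ at $p$ along $N(p)$ is $-(w+2)Q(p)\varphi_{\omega\tau}(p)$. Choose any sign $\varepsilon_3$. Put $a_k=c_k^*$, tensor with $\prod_kD_k^{\varepsilon_k}(c_k)\Phi$, and sum over the basis vectors $c_k$. On $p_0G$ we obtain
$$A_1+A_2-A_3-2D_3^{\varepsilon_3}(v_3)R_{12}^{\varepsilon_1\varepsilon_2}\xi=-(w+2)D^\varepsilon(T)\xi,\tag{4.2}$$
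where $A_k$ is the contribution of $a_kT_k$. If the other two indices are suppressed, then
$$A_k=\sum_{b,c}\langle T,b^*\rangle\,((c^*b)\varphi)\otimes D_k^{\varepsilon_k}(c)\Phi.$$

The element $c^*b$ belongs to the complexified Lie algebra of $SL(2,E)$. By invariance of $Z$ we can move it, with a change of sign, onto the other two factors. Its action on the first factor gives
$$\sum_b\langle T\cdot(c^*b),b^*\rangle=3\langle T,c^*\rangle.$$
On $\mathcal S$ it acts by $\langle x_k,c^*\rangle\partial_b+\langle x_k,b\rangle\partial_{c^*}$, which gives
$$\sum_c(c^*b)D_k^+(c)=-(\mathcal E_k+2)D_k^+(b),\qquad\sum_c(c^*b)D_k^-(c)=\mathcal E_kD_k^-(b).$$
By (2.3), either sum may be replaced by $(\varepsilon_k\nu_k-1)D_k^{\varepsilon_k}(b)$. Therefore
$$Z(\mu;A_k)=-(2+\varepsilon_k\nu_k)\,Z(\mu;D^\varepsilon(T)\xi).$$

Since $w-\varepsilon_1\nu_1-\varepsilon_2\nu_2+\varepsilon_3\nu_3=2z_{(-\varepsilon_1,-\varepsilon_2,\varepsilon_3)}$, equation (4.2) becomes
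$$Z(\mu;D_3^{\varepsilon_3}(v_3)R_{12}^{\varepsilon_1\varepsilon_2}\xi)=z_{(-\varepsilon_1,-\varepsilon_2,\varepsilon_3)}\,Z(\mu;D^\varepsilon(T)\xi).$$
Apply type I on the left and type II on the right, and rename $\mu+\frac12(1+\varepsilon_3\eta_3)$ as $\mu$. The result is
$$Z(\mu;R_{12}^{\varepsilon_1\varepsilon_2}\xi)=2\pi\sqrt{-1}\prod_{b=\pm}\frac{z_{(-\varepsilon_1,-\varepsilon_2,b)}-1}{2\pi}\cdot Z(\mu+\rho;\xi).\qquad∎$$

### 4.2. Coherent sums

We call a sum $\lambda=\rho_1+\dots+\rho_N$ of elementary shifts *coherent* if $|\lambda|=\sum_j|\rho_j|$ at every vertex. We then put $r_\lambda=r_{\rho_1}\cdots r_{\rho_N}$. The factors in Proposition 4.1 telescope, so
$$Z(\mu;r_\lambda\xi)=P_\lambda(\mu)\,Z(\mu+\lambda;\xi).\tag{4.3}$$

**Lemma 4.2.** *Every shift with $c\ge0$ is a coherent sum.*

*Proof.* We use induction on $\sum_\eta|\lambda(\eta)|$. For $\lambda\neq0$ it is enough to find an elementary $\rho$ such that $|\lambda|=|\rho|+|\lambda-\rho|$ and $\lambda-\rho$ again has $c\ge0$. By the symmetries of the cube we may assume $m_1\ge m_2\ge m_3\ge0$. Note that $c=\lambda(\eta)+\lambda(-\eta)$ for every $\eta$.

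- If $\lambda(-,-,-)\ge0$, then $\lambda\ge0$ everywhere and $\lambda\ge1$ where $\eta_1=+$. Take $\rho=\frac12(1+\eta_1)$.
- If $\lambda(-,-,-)<0\le\lambda(-,-,+)$, then $m_3\ge1$. So $\lambda\ge j-1$ at the vertices with $j\ge1$ plus signs, and $c\ge1$. Take $\rho=\frac12(1+\eta_1+\eta_2+\eta_3)$.
- If $\lambda(-,-,+)<0$, then $\lambda(-,-,\pm)\le-1$ and $\lambda(+,+,\pm)\ge1$. Take $\rho=\frac12(\eta_1+\eta_2)$. ∎

We record two rules for evaluating (4.3). Write $z'_\eta=z_\eta+\lambda(\eta)$.

**(a)** If $\eta$ is real and $|\lambda(\eta)|=\delta(\eta)$, then $\eta$ contributes $L(\chi_\eta)$ to $P_\lambda(\mu)L(\mu+\lambda)$. For $\lambda(\eta)=-1$ this is the identity $\frac{z-1}{2\pi}\Gamma_{\mathbb R}(z-1)=\Gamma_{\mathbb R}(z+1)$.

**(b)** If $\lambda\le0$ on a set $A$ of vertices and $\lambda\ge0$ outside $A$, then
$$P_\lambda(\mu)\prod_{\eta\in A}\Gamma_{\mathbb C}(z'_\eta)=\prod_{\eta\in A}\Gamma_{\mathbb C}(z_\eta).$$

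### 4.3. A test vector of weight one

Let $F=\mathbb R$. For $E=\mathbb R^3$, we call $\mu$ *odd* if all three components of $\mu^+/\mu^-$ are odd. We then put
$$\xi^1=\frac\pi w\sum_{\delta(\varepsilon)=0}r_{\rho_\varepsilon}\xi^\circ.$$
For $E=\mathbb C\times\mathbb R$, we call $\mu$ odd if $\mu^+_{\mathbb C}/\mu^-_{\mathbb C}$ is unramified and $\delta(\eta)=\frac12(1+\eta_3)$ for real $\eta$. We then put
$$\xi^1=\frac{2\pi}w\left(D_3^+(v_3)-\frac{\sqrt{-1}}2D_3^-(T')\right)\xi^\circ.$$
Here $T'(p)\in V_3$ is the contraction of $T(p)$ with the dot product on $V_1\times V_2=\mathbb C^2\times\mathbb C^2$.

**Proposition 4.3.** *For odd $\mu$, we have $\xi^1\in\mathcal G\otimes\mathcal S$ and $Z(\mu;\xi^1)=L(\mu)$. The Schwartz functions in $\xi^1$ are $\Phi^\circ$ times polynomials which are linear in each real factor.*

*Proof.* The last assertion is clear from the definitions. In a real factor we have
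$$D_i^+(b_i^\kappa)\Phi^\circ=\kappa\,D_i^-(b_i^\kappa)\Phi^\circ.\tag{4.4}$$

Let $E=\mathbb R^3$, and expand $T$ in the basis $b_1^{\kappa_1}\otimes b_2^{\kappa_2}\otimes b_3^{\kappa_3}$. By (4.4), the sum over $\varepsilon$ produces the factor $\frac12\big(\prod_i(1+\kappa_i)\pm\prod_i(1-\kappa_i)\big)$, which vanishes unless $\kappa_1=\kappa_2=\kappa_3$. So only the sections $w^{-1}\ell_\kappa\varphi^\circ$ occur, and Lemma 2.2 applies.

If $\delta(\varepsilon)=0$, then $|\rho_\varepsilon|=\delta$ except at $\varepsilon$, where $\rho_\varepsilon=2$. By Proposition 3.1 and rule (a),
$$Z(\mu;r_{\rho_\varepsilon}\xi^\circ)=\frac{z_\varepsilon}{2\pi}L(\mu).$$
The four numbers $z_\varepsilon$ add up to $2w$, so $Z(\mu;\xi^1)=L(\mu)$.

Let $E=\mathbb C\times\mathbb R$. Write $v_3=\sum_\kappa v^\kappa b_3^\kappa$ and $T'=\sum_\kappa T'^\kappa b_3^\kappa$. By (4.4), the linear forms in $\xi^1$ are multiples of $T'^\kappa+2\kappa\sqrt{-1}\,v^\kappa$. The vector defining $\ell_\kappa$ is
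$$\big(e_1\wedge e_2+f_1\wedge f_2+\kappa\sqrt{-1}(h_1-h_2)\big)\wedge b_3^\kappa,$$
so this form equals $\ell_\kappa/2$. Lemma 2.2 applies again.

Put $u_b=z_{(+,-,b)}=z_{(-,+,b)}$, so that $u_++u_-=w$. By Propositions 3.1 and 4.1 and rule (a),
$$Z(\mu;D_3^+(v_3)\xi^\circ)=\frac{u_+}{2\pi}L(\mu),\qquad Z(\mu;r_{\rho_{(a,a,-)}}\xi^\circ)=\frac{z_{(a,a,-)}\,u_-}{(2\pi)^2}L(\mu).\tag{4.5}$$
For $b\in V_1$ and $b'\in V_2$, differentiation of $\Phi^\circ$ gives
$$\big(D_1^+(b)D_2^+(b')-D_1^-(b)D_2^-(b')\big)\Phi^\circ=(b\cdot b')\left(\|x_1\|^2-\tfrac1{2\pi}\right)\Phi^\circ=-\frac{b\cdot b'}{2\pi}(\mathcal E_1+1)\Phi^\circ.$$
Subtract the case $a=-$ of (4.5) from the case $a=+$. By (2.3) and $\nu_1=\nu_2$, we get
$$-\sqrt{-1}\,\frac{\nu_1}{2\pi}\,Z(\mu;D_3^-(T')\xi^\circ)=\frac{2\nu_1u_-}{(2\pi)^2}L(\mu).$$
By continuity in $\mu$ we may cancel $\nu_1$. Hence $Z(\mu;\xi^1)=w^{-1}(u_++u_-)L(\mu)=L(\mu)$. ∎

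## 5. The test vectors

**Theorem 5.1.** *Let $\Pi$ be irreducible and generic. Outside Cases 2-5 and 3-3 below, the parameter $\mu$, the coherent sum $\lambda$ and the vector $\xi\in\{\xi^\circ,\xi^1\}$ specified in §§5.1–5.3 satisfy $r_\lambda\xi\in\mathcal G\otimes\mathcal S_\Pi$ and*
$$Z(\mu_s;r_\lambda\xi)=L(s,\mathrm{As}\,\Pi).$$
*In Cases 2-5 and 3-3, the specified parameters $\mu^{(0)},\mu^{(1)}$ of $\Pi$ and coherent sums $\lambda_0,\lambda_1$ satisfy $r_{\lambda_j}\xi^\circ\in\mathcal G\otimes\mathcal S_\Pi$ and*
$$2\pi\left(Z(\mu^{(1)}_s;r_{\lambda_1}\xi^\circ)-Z(\mu^{(0)}_s;r_{\lambda_0}\xi^\circ)\right)=L(s,\mathrm{As}\,\Pi).$$

In the proof we absorb $s$ into $\mu$, and we abbreviate
$$\alpha_i=\tfrac12(1+\eta_i),\qquad\beta_{ij}=\tfrac12(\eta_i+\eta_j),\qquad\gamma=\tfrac12(1+\eta_1+\eta_2+\eta_3).$$
At a discrete index $i$, the operator $r_\lambda$ will involve $D_i^+$ only. It will do so $k_i$ times if $\xi=\xi^\circ$, and $k_i-1$ times if $\xi=\xi^1$. Membership in $\mathcal G\otimes\mathcal S_\Pi$ therefore follows from Lemmas 2.1, 2.2, 2.4 and Proposition 4.3.

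### 5.1. The calculation for $E=\mathbb C^3$

**Case 1.** Write $\chi_\eta(y)=y^{z_\eta}\bar y^{z_\eta+\lambda(\eta)}$. This defines a shift $\lambda$. After applying complex conjugation to $F$ if necessary, we have $c\ge0$. By Lemma 4.2, $\lambda$ is a coherent sum. The parameter $\mu+\lambda$ is of class one, so (4.3) gives
$$Z(\mu;r_\lambda\xi^\circ)=\prod_{\lambda(\eta)<0}\Gamma_{\mathbb C}(z_\eta)\prod_{\lambda(\eta)\ge0}\Gamma_{\mathbb C}(z_\eta+\lambda(\eta))=L(\mu).$$

### 5.2. The calculation for $E=\mathbb R^3$

By symmetry we may assume that the weights satisfy $k_1\ge k_2\ge k_3$. For $\{i,j,l\}=\{1,2,3\}$ put $q_{ij}=\frac12(k_i+k_j-k_l)$. If $k_1\geq2$, then $z_\eta-z_{\eta^*}=-\sum_{k_i\ge2}\eta_i(k_i-1)$. This verifies the condition in (3.1) for each set $A$ below.

**Case 2-1: $k_1\le1$ and $k_3=0$.** If $k_2=0$, take $\lambda=\delta$. This is $0$, or a shift of type I, or the sum $1$ of two such shifts. If $k_2=1$, take $\lambda=\frac12(\eta_1\pm\eta_2)$ with the sign for which $|\lambda|=\delta$. In either case $\mu+\lambda$ is of class one, and rule (a) gives $Z(\mu;r_\lambda\xi^\circ)=L(\mu)$.

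**Case 2-2: $k_1=k_2=k_3=1$.** Take $\lambda=0$ and $\xi=\xi^1$, and apply Proposition 4.3.

**Case 2-3: $k_1\ge2$ and $k_1\ge k_2+k_3$.** Take $\xi=\xi^\circ$ and
$$\lambda=(k_1-k_2-k_3)\alpha_1+k_2\beta_{12}+k_3\beta_{13},\qquad A=\{\eta\mid\eta_1=-\}.$$
Twisting the first factor by $\mathrm{sgn}$ if necessary, we make $\mu+\lambda$ of class one. Its exponent $\nu_1$ is $1$, so $L(\mu+\lambda)=\prod_A\Gamma_{\mathbb C}(z'_\eta)$ by (1.1). Rule (b) gives (3.1).

**Case 2-4: $2\le k_1<k_2+k_3$ and $k_1+k_2+k_3$ is odd.** Take $\xi=\xi^1$ and
$$\lambda=\sum_{i<j}(q_{ij}-\tfrac12)\beta_{ij}.$$
The parameter $\mu+\lambda$ is odd, with $\nu_i=0$ at the discrete indices.

If $k_3=1$, then $k_1=k_2$ and $\lambda=(k_1-1)\beta_{12}$, and we put $A=\{\eta\mid\eta_1=-\}$. If $k_3\ge2$, then all $z'_\eta$ are equal, and we put $A=\{\eta\mid\eta_1+\eta_2+\eta_3<0\}$. In both cases $L(\mu+\lambda)=\prod_A\Gamma_{\mathbb C}(z'_\eta)$, and rule (b) gives (3.1).

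**Case 2-5: $2\le k_1<k_2+k_3$ and $k_1+k_2+k_3$ is even.** Here $k_3\ge2$ and $q_{ij}\ge1$. Put $A=\{\eta\mid\eta_1+\eta_2+\eta_3<0\}$ and
$$\lambda_0=\sum_{i<j}q_{ij}\beta_{ij},\qquad\lambda_1=2\gamma+\sum_{i<j}(q_{ij}-1)\beta_{ij}.$$
For $j=0,1$, let $\mu^{(j)}$ be a parameter of $\Pi$ for which $\mu^{(j)}+\lambda_j$ is of class one. The two parameters differ by a twist by $\mathrm{sgn}$ in one factor.

We have $z'_\eta=\frac w2+j+\frac12(\eta_1+\eta_2+\eta_3)$. By (1.1),
$$L(\mu^{(j)}+\lambda_j)=\frac1{2\pi}\left(\frac{w-1}2+j\right)\prod_{\eta\in A}\Gamma_{\mathbb C}(z'_\eta).\tag{5.1}$$
By rule (b), $Z(\mu^{(j)};r_{\lambda_j}\xi^\circ)$ is the same linear factor times (3.1). Subtraction gives the required identity.

### 5.3. The calculation for $E=\mathbb C\times\mathbb R$

Let $k$ be the weight of the real factor. Interchanging $\mu_{\mathbb C}^+$ and $\mu^-_{\mathbb C}$ if necessary, we may assume that
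$$n=\nu_2-\nu_1=z_{(-,+,b)}-z_{(+,-,b)}$$
is a non-negative integer. If $k\ge2$, then $z_\eta-z_{\eta^*}=\frac n2(\eta_2-\eta_1)-(k-1)\eta_3$. This verifies the condition in (3.1) for each set $A$ below.

**Case 3-1: $n\ge k$.** Take $\xi=\xi^\circ$ and
$$\lambda=\tfrac12\left(c+m\,\tfrac{\eta_1+\eta_2}2+n\,\tfrac{\eta_1-\eta_2}2+m_3\eta_3\right),$$
decomposed by Lemma 4.2, with the following values.

| | $n$ even | $n$ odd |
|---|---|---|
| $(c,m,m_3)$ for $k=0$ | $(0,2\delta,0)$ | $(1,\pm1,0)$ |
| $(c,m,m_3)$ for $k=1$ | $(1,0,\pm1)$ | $(0,1,\pm1)$ |

In the first entry $\delta$ is constant. In the others the sign is chosen so that $|\lambda|=\delta$ at the real vertices. For $k\ge2$, take $m_3=k$ and $c,m\in\{0,1\}$ with $c\equiv n+k$ and $m\equiv n$ modulo $2$.

Then $\mu+\lambda$ is of class one, after a twist of the real factor by $\mathrm{sgn}$ if this is needed for $k\geq2$. Since $c+|m_3|\le n$, we have $\lambda(-,+,b)\le0\le\lambda(+,-,b)$. The non-real vertices therefore contribute $\prod_b\Gamma_{\mathbb C}(z_{(-,+,b)})$. For $k\le1$, rule (a) completes the proof.

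Let $k\ge2$. Since $c+m\le k$, we have $\lambda(a,a,-)\le0\le\lambda(a,a,+)$. The exponent $\nu_3$ of $\mu+\lambda$ is $1$, so (1.1) and rule (b) give (3.1) with $A=\{(a,a,-),(-,+,b)\mid a,b=\pm\}$.

It remains to check that $D_3^-$ does not occur in $r_\lambda$. By coherence, each summand of $\lambda$ is non-positive at $(+,+,-)$ and at $(-,-,-)$. For an elementary shift involving $\eta_3$ with $\varepsilon_3=-$, these two values have a positive sum. So no such summand appears.

**Case 3-2: $n<k$ and $n+k$ is odd.** Take $\xi=\xi^1$ and
$$\lambda=\tfrac{k-1+n}2\,\beta_{13}+\tfrac{k-1-n}2\,\beta_{23}.$$
If $k=1$, then $\lambda=0$. We order $\mu^\pm_{\mathbb R}$ so that $\mu$ is odd, and apply Proposition 4.3.

If $k\ge2$, we twist by $\mathrm{sgn}$ if necessary so that $\mu+\lambda$ is odd. Its exponent $\nu_3$ is $0$, so $L(\mu+\lambda)=\prod_A\Gamma_{\mathbb C}(z'_\eta)$ with $A=\{\eta\mid\eta_3=-\}$. Rule (b) gives (3.1).

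**Case 3-3: $n<k$ and $n+k$ is even.** For $j=0,1$ take
$$\lambda_j=2j\,\alpha_3+\left(\tfrac{k+n}2-j\right)\beta_{13}+\left(\tfrac{k-n}2-j\right)\beta_{23},\qquad A=\{\eta\mid\eta_3=-\},$$
and choose $\mu^{(j)}$ so that $\mu^{(j)}+\lambda_j$ is of class one. Its exponent $\nu_3$ is $1$, and $z'_\eta=\frac w2+j+\frac{\eta_3}2$ at the non-real vertices. Thus (5.1) holds, and we conclude as in Case 2-5.

This completes the proof of Theorem 5.1. ∎

## 6. Proof of the main theorem

### 6.1. Proof of (1)

The restrictions to $G$ of the Whittaker functions of $\Pi$ form an irreducible module for $K\cap G$ and the Lie algebra of $SL(2,E)$. For $E\ne\mathbb R^3$ this holds because $GL(2,E)=E^\times G$. For $E=\mathbb R^3$ it is clear if all three factors remain irreducible on $SL(2,\mathbb R)$.

A factor which becomes reducible is a discrete series or a limit of discrete series. The Whittaker functions of its two halves are supported on $\det>0$ and on $\det<0$. When such a factor is present, the restrictions form a sum of two inequivalent irreducible modules for the Lie algebra, and $\mathrm{diag}(-1,1)\in K\cap G$ interchanges them. This proves the irreducibility.

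By Theorem 5.1, $L(s,\mathrm{As}\,\Pi)=\sum_jZ(s,\varphi_j,W_j)$ with finitely many $\varphi_j\in\mathcal G$ and Whittaker functions $W_j$ of $\Pi$. On $G$, each $W_j$ is a sum of derivatives of $(K\cap G)$-translates of $W$. We move these derivatives and translations onto $\varphi_j$, using the invariance of the integral. The resulting sections lie in $\mathcal G$, and their sum is the required $\varphi$. ∎

### 6.2. Rationality

Each connected component of the space of parameters is a complex affine space.

**Lemma 6.1.** *For $\xi\in\mathcal G\otimes\mathcal S$, the function $Z(\mu;\xi)/L(\mu)$ is rational on each component.*

*Proof.* Call a section $\varphi$ rational if the assertion holds for $\varphi\otimes\Phi$ for all $\Phi\in\mathcal S$.

To treat $\varphi^\circ$, we may average $\Phi$ over $K\cap SL(2,E)$. The average is a polynomial in the $\mathcal E_i$ applied to $\Phi^\circ$. So $\varphi^\circ$ is rational by (2.3) and Proposition 3.1.

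Suppose that $\varphi$ is rational. We have
$$D_i^+(a)D_i^-(b)-D_i^-(a)D_i^+(b)=-(2\pi\sqrt{-1})^{-1}\langle a,b\rangle(\mathcal E_i+1).$$
Together with (2.3), this gives
$$\nu_i\,Z(\mu;\langle v_i,b\rangle\varphi\otimes\Phi)=2\pi\sqrt{-1}\sum_{\varepsilon=\pm}\varepsilon\,Z\big(\mu;D_i^\varepsilon(v_i)(\varphi\otimes D_i^{-\varepsilon}(b)\Phi)\big).$$
The same identity in all three indices expresses $\nu_1\nu_2\nu_3\,Z(\mu;\langle T,b_1\otimes b_2\otimes b_3\rangle\varphi\otimes\Phi)$ through the eight operators $D^\varepsilon(T)$. The ratios $L(\mu+\rho)/L(\mu)$ are rational. By Proposition 4.1, $\ell\varphi$ is therefore rational for every linear form $\ell$. For $F=\mathbb C$ the same holds for $\bar\ell$, by complex conjugation.

The set $\{p\in X\mid\|p\|=1\}$ is a $K$-orbit, so every $K$-finite function on it is the restriction of a polynomial in $p$ and $\bar p$. The ratios of the factors $d$ which arise from multiplication are rational in $w$. Hence, on each component, every polynomial section is a combination of sections $\ell_1\cdots\ell_a\bar\ell'_1\cdots\bar\ell'_b\,\varphi^\circ$ with coefficients in $\mathbb C(w)$. The lemma follows. ∎

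### 6.3. Proof of (2)

By [Ch, Theorem 1.1 and Corollary 1.3], $Z(s,\varphi,W)/L(s,\mathrm{As}\,\Pi)$ is entire for all good $\varphi$ when $\Pi$ is sufficiently close to tempered.

Consider an affine space of parameters stable under $\mu\mapsto\mu_s$, and a rational function $R$ on it. Assume that $R$ is holomorphic on $\mathcal D$, and that $s\mapsto R(\mu_s)$ is entire for $\mu$ in a non-empty open set. We claim that $R$ is a polynomial.

Write $R$ in lowest terms. If the denominator is not constant along the lines $\{\mu_s\}$, then $R$ has a pole on a generic such line, contrary to the second assumption. If it is constant along these lines and has a zero, then its zero set meets $\mathcal D$, contrary to the first. This proves the claim.

Principal series near the unitary ones are irreducible. By Lemma 6.1 and the claim, $Z(\mu;\xi)/L(\mu)$ is therefore a polynomial on each component. This proves (2) for $\varphi\in\mathcal G$ when $\Pi$ has no discrete factor.

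If $\Pi$ has a discrete factor, restrict to the affine subspace on which $\nu_i=1-k_i$ at the discrete indices, and take $\xi\in\mathcal G\otimes\mathcal S_\Pi$. On this subspace the ratio of $L(\mu)$ to $\prod_A\Gamma_{\mathbb C}(z_\eta)$ is rational by (1.1). Hence $Z(\mu;\xi)/\prod_A\Gamma_{\mathbb C}(z_\eta)$ is rational. The subspace contains parameters of tempered representations, so the claim applies again.

Finally, let $\varphi$ be any good section. On the component $\{\omega|\cdot|^{2s}\}$ write $\varphi=\sum_jg_j(w)\varphi_j$, with finitely many entire functions $g_j$ and polynomial sections $\varphi_j$. By the last step in the proof of Lemma 6.1, there is a polynomial $q\neq0$ with $q\varphi_j\in\mathcal G$ for all $j$.

Divide $g_j=qg_j'+g_j''$, with $g_j'$ entire and $g_j''$ a polynomial. The section $\sum_jg_j''\varphi_j=\varphi-\sum_jg_j'\,q\varphi_j$ is both polynomial and good. Thus $\varphi$ is a combination of elements of $\mathcal G$ with entire coefficients, and $Z(s,\varphi,W)/L(s,\mathrm{As}\,\Pi)$ is entire. ∎

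## References

[BEGMP] J. Bros, H. Epstein, M. Gaudin, U. Moschella, V. Pasquier, Triangular invariants, three-point functions and particle stability on the de Sitter universe, *Comm. Math. Phys.* 295 (2010); arXiv:0901.4223.

[BFN] A. Braverman, M. Finkelberg, H. Nakajima, Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II, *Adv. Theor. Math. Phys.* 22 (2018).

[Ch] S.-Y. Chen, Gamma factors for the Asai cube representation, *Math. Z.* 297 (2021); arXiv:1904.07844.

[Ga] P. Garrett, Decomposition of Eisenstein series: Rankin triple products, *Ann. of Math.* 125 (1987).

[Gå] L. Gårding, Extension of a formula by Cayley to symmetric determinants, *Proc. Edinburgh Math. Soc.* 8 (1948).

[GH] P. Garrett, M. Harris, Special values of triple product $L$-functions, *Amer. J. Math.* 115 (1993).

[GK] B. Gross, S. Kudla, Heights and the central critical values of triple product $L$-functions, *Compositio Math.* 81 (1992).

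[GR] I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., 2007.

[HIM] M. Hirano, T. Ishii, T. Miyazaki, Archimedean zeta integrals for $GL(3)\times GL(2)$, *Mem. Amer. Math. Soc.* 278 (2022).

[HJ] P. Humphries, Y. Jo, Test vectors for archimedean period integrals, arXiv:2112.06860.

[Hs] C.-H. Hsu, Asymptotics of Schwartz functions, arXiv:2112.02403.

[HY] M.-L. Hsieh, S. Yamana, Four-variable $p$-adic triple product $L$-functions and the trivial zero conjecture, arXiv:1906.10474.

[I1] T. Ikeda, On the functional equations of the triple $L$-functions, *J. Math. Kyoto Univ.* 29 (1989).

[I2] T. Ikeda, On the location of poles of the triple $L$-functions, *Compositio Math.* 83 (1992).

[I3] T. Ikeda, On the gamma factor of the triple $L$-function, I, *Duke Math. J.* 97 (1999).

[I4] T. Ikeda, On the gamma factor of the triple $L$-function, II, *J. Reine Angew. Math.* 499 (1998).

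[Is] T. Ishii, Test vectors for the archimedean zeta integrals of the adjoint $L$-function on $GL_3$, arXiv:2612.21230.

[Ja] H. Jacquet, Archimedean Rankin–Selberg integrals, *Contemp. Math.* 489 (2009).

[JL] H. Jacquet, R. P. Langlands, *Automorphic Forms on $GL(2)$*, Lecture Notes in Math. 114, 1970.

[JLS] Y. Jin, D. Liu, B. Sun, Archimedean period relations for Rankin–Selberg convolutions, arXiv:2412.18805.

[JY] Y. Jo, A. Yadav, Finite-sum realization of archimedean Asai and exterior-square $L$-factors, arXiv:2608.12722.

[PSR] I. Piatetski-Shapiro, S. Rallis, Rankin triple $L$ functions, *Compositio Math.* 64 (1987).

[Ra] D. Ramakrishnan, Modularity of the Rankin–Selberg $L$-series, and multiplicity one for $SL(2)$, *Ann. of Math.* 152 (2000).

[Sh] G. Shimura, Confluent hypergeometric functions on tube domains, *Math. Ann.* 260 (1982).

[Wa] T. Watson, Rankin triple products and quantum chaos, arXiv:0810.0425.
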